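\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\re}{\operatorname{Re}}

\title{\bf A Fefferman--Graham Theorem and the Boundary Stress-Energy Tensor for Lifshitz Holography at Any $z>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the solutions of Einstein--Proca-dilaton gravity that locally approach a Lifshitz vacuum at a power-law rate. The couplings are arbitrary analytic functions, and the number $d$ of spatial boundary directions, the number of scalars and the exponent $z>1$ are unrestricted. We prove that every such solution has an expansion in powers and logarithms, fixed by a torsional Newton--Cartan geometry, scalar sources and vevs, and a stress-energy tensor obeying two Ward identities. Conversely, for analytic data obeying these identities the expansion converges and gives the unique solution that is analytic along the boundary. The only restriction on the geometry is that it be twistless for $z\geq2$. No uplift to AdS is used. The result covers $z\geq d+2$, where the momentum density dominates its own source, and at $z=d+2$ we find a model independent trace anomaly quadratic in the momentum density. We also give a necessary and sufficient condition on the couplings for the Newton potential to be a free boundary field.
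\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Scope and Motivation}

The AdS/CFT dictionary rests on the Fefferman--Graham (FG) theorem. A boundary metric and a stress tensor obeying its Ward identities determine an expansion of the bulk metric \cite{FG,dHSS}, and for analytic data the expansion converges \cite{FG,Kich}. This tells us which boundary data are free and that all of them are realized. Our aim is to prove the corresponding statement for Lifshitz space-times \cite{KLM,Taylor}.

Christensen, Hartong, Obers and Rollier \cite{CHOR} obtained the expansion for one 4-dimensional model with $z=2$ by reducing the FG expansion of a 5-dimensional AdS theory. They found that the boundary carries a torsional Newton--Cartan (TNC) geometry and derived the stress-energy tensor and its Ward identities. They also stressed that an FG theorem was lacking whenever no such link to AdS exists.

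Three lines of work address other models; see \cite{Review} for a review. For the 4-dimensional massive vector model, Ross \cite{Ross}, building on \cite{RS}, defined asymptotically locally Lifshitz (AlLif) boundary conditions with frame fields and solved the equations order by order. He observed that these conditions exclude the momentum density for $z>4$, and left the non-linear treatment of that range open (see also \cite{AR}). Chemissany and Papadimitriou \cite{CP} solved the radial Hamilton--Jacobi equation recursively for a wide class of Einstein--Proca-dilaton (EPD) models, including hyperscaling violating ones. This yields formal expansions, one-point functions and Ward identities. Hartong, Kiritsis and Obers \cite{HKO} extended the TNC description to EPD models with $1<z\leq2$, working at leading order and assuming that local counterterms exist. The study of moving black branes in \cite{HOS} was still confined to an upliftable model, for lack of control over the general asymptotic solution.

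To our knowledge it has not been shown, for any Lifshitz model without an AdS uplift, that the formal series with general boundary data belong to actual solutions, or that every AlLif solution is described by such a series. We prove both for all EPD models and all $z>1$. Resonant and complex exponents are allowed, and the range left open in \cite{Ross} is included.

Several ideas are borrowed. We define the stress-energy tensor by varying frame fields \cite{HIM,RS} and regard renormalization as a canonical transformation \cite{Pap}. We solve the evolution equations first and impose the constraints asymptotically, as in Fuchsian treatments of cosmological singularities \cite{DHRW}. Our estimates adapt the majorant algebras of \cite{Wag,Pon} and the weighted norms of \cite{Walter}.

\subsection{Summary and Outline}

{\bf Section 2}: We introduce the models and the boundary conditions. The radial perturbations of the vacuum are universal, apart from a scalar sector governed by the polynomial $\Delta(\lambda)$ in \eqref{Delta}.

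{\bf Section 3}: The main theorem is stated in section \ref{sec:theorem}. We then construct the general solution of the radial evolution equations.

{\bf Section 4}: We bring the finite part of the variation of the action to canonical form by a local and invertible change of the data. The bulk constraints then become the Ward identities, which completes the proof.

{\bf Section 5}: We evaluate the trace identity in two cases, decide when there is a Newton potential, and apply our results to the model of \cite{CHOR}.

{\bf Discussion and Appendices}: Section 6 describes what the theorem does not cover. Appendix A derives $\Delta(\lambda)$, appendix B proves convergence, and appendix C proves completeness and uniqueness.

\section{Background}

\subsection{The model}

In $d+2$ dimensions, with $d\geq1$ and $n\geq0$ scalars $\phi^I$, we consider
\begin{equation}\label{action}
S=\int d^{d+2}x\sqrt{-g}\left(R-\tfrac14ZF^2-\tfrac12WB^2-\tfrac12G_{IJ}\,\partial\phi^I\!\cdot\partial\phi^J-V\right),
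\end{equation}
where $B=A-d\chi$ and $F=dA$. The couplings $Z,W,G_{IJ},V$ are analytic near $\phi=0$ and normalized by $Z(0)=1$, $G_{IJ}(0)=\delta_{IJ}$. We work in radial gauge,
\begin{equation}
ds^2=d\rho^2+\gamma_{\mu\nu}dx^\mu dx^\nu,\qquad A_\rho=0,\qquad r=e^{-\rho},\qquad\theta=r\partial_r .
\end{equation}
The boundary is at $r=0$ and a dot means $\partial_\rho=-\theta$. With $K_{\mu\nu}=\frac12\dot\gamma_{\mu\nu}$ and the Gibbons--Hawking term included, the Lagrangian for $q=(\gamma_{\mu\nu},A_\mu,\chi,\phi^I)$ is
\begin{equation}\label{L}
L=\sqrt{-\gamma}\left(K^2-K_{\mu\nu}K^{\mu\nu}-\tfrac12Z\gamma^{\mu\nu}\dot A_\mu\dot A_\nu-\tfrac12W\dot\chi^2-\tfrac12G_{IJ}\dot\phi^I\dot\phi^J+L_\parallel\right).
\end{equation}
Here $L_\parallel$ is the bracket in \eqref{action} evaluated on the induced fields. We call the Euler--Lagrange equations of $L$ the evolution equations.

Let $p=\partial L/\partial\dot q$, and let $\simeq$ denote equality up to the $x$-divergence of a local expression. The remaining field equations are the constraints $\cG=\cH_\mu=\cH=0$, where
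\begin{equation}\label{constraints}
\cG=p_\chi-\partial_\mu p_A^\mu,\qquad\xi^\mu\cH_\mu\simeq p\cdot\mathcal L_\xi q,\qquad\cH=p\cdot\dot q-L .
\end{equation}
By Noether's theorem for $\rho$-independent gauge transformations and diffeomorphisms, the evolution equations imply $\dot\cG=\dot\cH_\mu=0$. If moreover $\cG=\cH_\mu=0$, only the $\rho\rho$ Einstein equation can fail, and the contracted Bianchi identity gives $\dot\cH=0$.

\subsection{Lifshitz and AlLif space-times}\label{sec:AlLif}

Fix $z>1$ and put
\begin{equation}
D=d+z,\qquad\alpha_0^2=\frac{2(z-1)}{z},\qquad\mathcal V=V+\frac{z(z-1)}{Z}-\frac{z-1}{z}W .
\end{equation}
We assume that the model has the Lifshitz vacuum $\gamma=-r^{-2z}dt^2+r^{-2}d\vec x^2$, $A=\alpha_0r^{-z}dt$, $\chi=\phi=0$. By appendix A this means
\begin{equation}\label{vac}
W(0)=dz,\qquad V(0)=-z^2-(d-1)z-d^2,\qquad\partial_I\mathcal V(0)=0 .
\end{equation}

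All statements below are local on the boundary. Let $e^a=(\tau,e^i)$, with $a=0,\dots,d$, be a boundary coframe with determinant $e$ and dual frame $e_a$, and write $[e_a,e_b]=c_{ab}{}^ce_c$. The twist $c_{ij}{}^0$ vanishes exactly when $\tau\wedge d\tau=0$. With $z_0=z$ and $z_i=1$ we define
\begin{equation}
E^a=r^{-z_a}e^a,\qquad E_a=r^{z_a}e_a,\qquad C_{ab}{}^c=r^{z_a+z_b-z_c}c_{ab}{}^c ,
\end{equation}
and parametrize the bulk fields by
\begin{equation}
\gamma=(\eta_{ab}+U_{ab})E^aE^b,\qquad A=\alpha_0E^0+U_aE^a,\qquad U=(U_{ab},U_a,\chi,\phi^I).
\end{equation}

We call a smooth solution \emph{AlLif} if, for some $\epsilon>0$, the functions $U,\theta U,\theta^2U$ and all their $x$-derivatives are $O(r^\epsilon)$, locally uniformly in $x$. The fall-off of $\chi$ fixes the residual gauge freedom by $\chi=\int_\rho^\infty B_\rho\,d\rho$. We call the solution \emph{analytic} if the frame is real analytic and $U$ extends holomorphically in $x$, with the same bounds, to an $r$-independent complex neighborhood of each boundary point.

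A Galilean boost $e^i\to e^i+\kappa^i\tau$ changes $E^i$ by $r^{z-1}\kappa^iE^0$ and so preserves the AlLif condition. The condition therefore refers only to the Newton--Cartan structure $\tau_\mu$, $h^{\mu\nu}=e_i^\mu e_i^\nu$. In contrast to \cite{Ross}, we do not require the rescaled spatial bulk vielbeins to have a limit.

For $z\geq2$ the twist must vanish, as found in \cite{Ross,HKO}. To see this, consider
\begin{equation}
-\dot K-K_{\mu\nu}K^{\mu\nu}=R_{\rho\rho}=\tfrac12ZF_{\rho\mu}F_\rho{}^\mu-\tfrac1{4d}ZF^2+\tfrac12W\dot\chi^2+\tfrac12G_{IJ}\dot\phi^I\dot\phi^J+\tfrac1dV .
\end{equation}
Apart from the tangential part $F_{ab}F^{ab}$ of $F^2$, every term depends only on $U,\theta U,\theta^2U$ and tends to its vacuum value. Hence $F_{ab}F^{ab}\to0$. In the frame $E_a$ we have $F_{0i}\to0$ and $F_{ij}=-(\alpha_0+o(1))r^{2-z}c_{ij}{}^0+o(1)$, so $c_{ij}{}^0=0$. From now on, frames and their variations are twistless if $z\geq2$ and arbitrary if $z<2$. In both cases $C\to0$ at the boundary.

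The kinetic term in \eqref{L} is non-degenerate. The commutators of the frame are $[\theta,E_a]=z_aE_a$ and $[E_a,E_b]=C_{ab}{}^cE_c$. By covariance, the evolution equations thus take the form
\begin{equation}\label{evol}
\cI(\theta)U=\cN(U,\theta U,E_aU,E_aE_bU,C,E_aC),\qquad\cI(\theta)=\theta^2+\cI_1\theta+\cI_0 .
\end{equation}
The matrices $\cI_0,\cI_1$ are constant. The function $\cN$ is analytic near the origin, vanishes there, and has no explicit dependence on $r$ or $x$. It has no terms linear in $U$ or $\theta U$, because these have been put on the left.

\subsection{Radial perturbations}\label{sec:linear}

Let $\cS$ be the space of solutions of $\cI(\theta)u=0$. These are the $x$-independent linear perturbations of the vacuum, with the constraints not imposed. Over $\mathbb C$ it is a sum of spaces $\cS_\lambda$, whose elements are $r^\lambda$ times polynomials in $\log r$. For $x$-independent fields the evolution equations are a finite dimensional Hamiltonian system. Therefore
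\begin{equation}
\Omega(\delta,\delta')=\delta p\cdot\delta'q-\delta'p\cdot\delta q
\end{equation}
is independent of $r$ and non-degenerate on $\cS$. It equals $r^{-D}$ times a constant $O(d)$ invariant form in $(u,\theta u)$, so it pairs $\cS_\lambda$ with $\cS_{D-\lambda}$. In each $O(d)$ sector the exponents are thus symmetric under $\lambda\to D-\lambda$.

A constant shift of $\chi$ gives a mode $u_\chi\in\cS_0$. The linear coordinate change $dx^a\to dx^a+\varepsilon^a{}_bdx^b$ gives a mode $u_\varepsilon$, in which $\varepsilon^a{}_b$ appears with exponent $z_b-z_a$. Since $\alpha_0\neq0$, this mode vanishes only if $\varepsilon$ is a spatial rotation. The field $U$ contains one traceless tensor and two vectors, so these modes and the symmetry fix all tensor and vector exponents. The scalars are treated in appendix A. The result is shown in table \ref{tab}, where
\begin{equation}\label{Delta}
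\Delta(\lambda)=\det\begin{pmatrix}
\lambda-2z+1&(D-1)/d&-z\,\zeta^T\\
d&\lambda+z-1-d&d\,\omega^T\\
2d(z-1)\,\omega&2z(z-1)\,\zeta&\lambda(\lambda-D)-\mu
\end{pmatrix}
\end{equation}
has degree $2n+2$. Here $\zeta_I=\partial_I\log Z$, $\omega_I=\partial_I\log W$ and $\mu_{IJ}=\partial_I\partial_J\mathcal V$, all at $\phi=0$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|}\hline
Sector&Exponents, with multiplicity\\\hline
tensor&$0,\ D$\\\hline
vector&$1-z,\ z-1,\ d+1,\ D+z-1$\\\hline
scalar&$0,0,0,\ D,D,D$ and the roots of $\Delta$\\\hline
\end{tabular}
\caption{Exponents of the radial perturbations.}\label{tab}
\end{table}

Let $\cS_+$ be the real space of modes with $\re\lambda>0$, graded by the \emph{weight} $\re\lambda$. Let $2n_J$ be the number of roots of $\Delta$ with $0<\re\lambda<D$. We use the following homogeneous linear coordinates for $X\in\cS_+$.
\begin{itemize}
\item The quantities $\bar T^b{}_a$ and $X_\chi$, defined by
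\begin{equation}\label{Tbar}
\bar T^b{}_a\,\varepsilon^a{}_b=\Omega(X,u_\varepsilon),\qquad X_\chi=\Omega(X,u_\chi).
\end{equation}
Their weights are $D+z_a-z_b$ and $D$. As $\Omega$ is non-degenerate, the only relation among them is $\bar T^i{}_j=\bar T^j{}_i$.
\item A vector $M^i$ of weight $z-1$, normalized to $\varepsilon^i{}_0$ on the boost mode.
\item Darboux coordinates $(J,Y)$ on the scalar modes with $0<\re\lambda<D$, so that $\Omega=\delta Y\wedge\delta J$ there. Each of the $n_J$ components of $J$ has some weight $w\leq D/2$, and its partner in $Y$ has weight $D-w$.
\item A further $n+1-n_J$ scalars $Q$ of weight at least $D$, which complete the coordinate system.
\end{itemize}

\section{The Fefferman--Graham Expansion}

\subsection{Boundary data and the main result}\label{sec:theorem}

Given $\tau$ and $e_i$, a set of \emph{boundary data} consists of:
\begin{itemize}
\item a vector field $e_0$ with $\tau(e_0)=1$, which completes the frame;
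\item $n_J$ scalar sources $J$, their vevs $O$, and $n+1-n_J$ scalars $Q$;
\item a tensor $T^b{}_a$ with $T^i{}_j=T^j{}_i$.
\end{itemize}
We give $T$ and $O$ the weights of $\bar T$ and $Y$. The energy density is $-T^0{}_0$, the energy flux is $-T^i{}_0$ and the momentum density is $T^0{}_i$.

A \emph{local polynomial} is a polynomial with constant coefficients in $c_{ab}{}^c$, in the data, and in their iterated derivatives along the frame. A derivative $e_a$ has weight $z_a$, and $c_{ab}{}^c$ has weight $z_a+z_b-z_c$. The twist is omitted for $z\geq2$, so every ingredient has positive weight.

Let $\Gamma\subset\mathbb C$ be the additive semigroup generated by $1$, by $z$, by $2-z$ if $z<2$, and by the exponents in table \ref{tab} with positive real part. Only finitely many of its elements have real part below any given bound. For a series in powers of $r$ and $\log r$, we write $[\,\cdot\,]_0$ for the coefficient of $r^0(\log r)^0$.

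\medskip
\noindent{\bf Theorem.} {\it For every model \eqref{action} with a vacuum \eqref{vac} and $z>1$, there are local polynomials $U_{\lambda,j}$ of weight $\re\lambda$, and a local polynomial $\cA$ of weight $D$ in $c,J,O,T^0{}_i$, with the following properties.
\begin{enumerate}
\item[(a)] Every AlLif solution has $\tau\wedge d\tau=0$ if $z\geq2$. It determines boundary data obeying
\begin{align}
e^{-1}\partial_\mu\!\left(e\,e_b^\mu\,T^b{}_a\right)+c_{ab}{}^c\,T^b{}_c&=O\cdot e_a(J),\label{W1}\\
z\,T^0{}_0+T^i{}_i&=\cA,\label{W2}
\end{align}
and it has the asymptotic expansion
\begin{equation}\label{series}
U\sim\sum_{\lambda\in\Gamma}\sum_{j=0}^{j_\lambda}r^\lambda(\log r)^j\,U_{\lambda,j}.
\end{equation}
\item[(b)] Let the frame and the data be real analytic, with $\tau\wedge d\tau=0$ if $z\geq2$, and let \eqref{W1} and \eqref{W2} hold. Then \eqref{series} converges absolutely and uniformly near each boundary point. Its sum solves all field equations, and near the boundary it is the only analytic AlLif solution with these data.
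\item[(c)] The data are canonical: for a local polynomial $\mathcal F$ of weight $D$,
\begin{equation}\label{canon}
[\,p\cdot\delta q\,]_0\simeq e\left(T^b{}_a\,e_b^\mu\,\delta e^a_\mu+O\cdot\delta J\right)+\delta(e\mathcal F).
\end{equation}
\end{enumerate}}

The Ward identities do not restrict the geometry or the sources. Indeed, use \eqref{W2} to eliminate $T^0{}_0$. Then \eqref{W1} is a linear Cauchy--Kovalevskaya system for $T^1{}_a$ in the direction $e_1$, with all other data prescribed. Hence every analytic geometry allowed by (a) is locally the boundary of a solution.

We will repeatedly use one consequence of the positivity of weights. A local polynomial of weight $w$ is a constant linear combination of the data of weight $w$, which we call its \emph{linear part}, plus terms containing only $c$ and data of lower weight. The linear part can be read off from $x$-independent perturbations of the vacuum.

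\subsection{Solving the evolution equations}\label{sec:formal}

The operator $\cI(\theta)$ maps the space of functions $r^\lambda\times(\text{polynomial in }\log r)$ onto itself. To see this, multiply it by its adjugate, which gives a non-zero scalar operator with constant coefficients. Its kernel on this space is $\cS_\lambda$.

We define a projection onto the kernel as follows. Given a function $f$ in the space, take the element of $\cS$ with the same value and first derivative as $f$ at $r=1$, and keep its component in $\cS_\lambda$. This projection commutes with $O(d)$ and with complex conjugation.

Now insert a series of the form \eqref{series} into \eqref{evol}. The terms of $\cN$ with exponent $\lambda$ involve only terms of $U$ whose exponents have smaller real part. The reason is that $\cN$ has no terms linear in $U,\theta U$, while $E_a$ and $C$ carry positive powers of $r$. We can therefore solve by induction on $\re\lambda$. The only freedom at each step is the projection $X_\lambda(x)\in\cS_\lambda$.

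Thus, for a given frame, real formal solutions of \eqref{evol} correspond bijectively to functions $X(x)$ with values in $\cS_+$. The same induction shows that $U_{\lambda,j}$ is a local polynomial of weight $\re\lambda$ in $c$ and $X$. The passage to actual solutions is provided by three facts, proved in appendices B and C.
\begin{enumerate}
\item[(F1)] A formal solution with analytic frame and analytic coefficients converges to an analytic solution of \eqref{evol}.
\item[(F2)] Every solution of \eqref{evol} with AlLif fall-off is asymptotic to a formal solution.
\item[(F3)] Two analytic solutions of \eqref{evol} with the same expansion coincide near the boundary.
\end{enumerate}

\subsection{Boosts and the Gauss law}\label{sec:reduce}

Let us keep the bulk fields fixed and boost the reference frame, $e^i\to e^i+\kappa^i\tau$. This subtracts the boost mode with parameter $\kappa$ from $U$. All other changes are products of $r^{z-1}\kappa$ with itself or with $U$, and are of higher order. Hence $M\to M-\kappa$, and each solution singles out a unique $e_0$ for which $M=0$. We adopt this frame, trading $M$ for $e_0$. This is the analogue of passing to the boost invariant velocity of TNC geometry \cite{CHOR,HKO}.

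Next, $e^{-1}[\cG]_0$ is a local polynomial of weight $D$ with linear part $\delta p_\chi=X_\chi$. The equation $[\cG]_0=0$ therefore expresses $X_\chi$ as a local polynomial in data of lower weight, and we substitute this expression everywhere. The remaining free functions are
\begin{equation}\label{raw}
e^a,\quad\bar T^b{}_a,\quad J,\quad Y,\quad Q .
\end{equation}

\section{Boundary Stress-Energy Tensor and Ward Identities}

In this section we work with formal solutions and arbitrary smooth functions \eqref{raw}. The constraints $\cH_\mu$ and $\cH$ are imposed only at the end.

\subsection{Variation of the on-shell action}

The boundary term in the variation of the action is $p\cdot\delta q$, and the evolution equations give $\partial_\rho(p\cdot\delta q)\simeq\delta L$. All its non-constant terms are therefore total variations of local polynomials, and only finitely many of them fail to decay. What remains after they are subtracted is
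\begin{equation}
\Theta=[\,p\cdot\delta q\,]_0 .
\end{equation}

Write $\delta e^a=\varepsilon^a{}_be^b$ and give $\varepsilon^a{}_b$ the weight $z_b-z_a$. Then $\delta$ preserves weights. So does integration by parts, since $e^{-1}\partial_\mu(e\,e^\mu_a)=-c_{ab}{}^b$. Furthermore, $p\cdot\delta q$ is $e\,r^{-D}$ times a linear combination of $\delta U$ and $r^{z_b-z_a}\varepsilon^a{}_b$, with coefficients analytic in $U,\theta U$. It follows that
\begin{equation}\label{Theta1}
\Theta\simeq e\left(\pi^b{}_a\,\varepsilon^a{}_b+\pi_X\cdot\delta X\right),
\end{equation}
where the coefficients are local polynomials and each term has total weight $D$. In particular, no variation of a datum of weight greater than $D$ occurs.

For $x$-independent frames and data, divergences vanish and $\Omega$ is independent of $r$. On such variations the exterior derivative of $\Theta$ is therefore $\Omega$. At the vacuum this reads
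\begin{equation}\label{dTheta}
(\delta\Theta)\big((\varepsilon,X),(\varepsilon',X')\big)=\Omega(u_\varepsilon+X,\,u_{\varepsilon'}+X').
\end{equation}

\subsection{Sources and vevs}

Let $y$ stand for all data other than $J$ with weight between $D/2$ and $D$ inclusive. These are $Y$, the data of weight $D$, and, if $z\leq d+2$, the vector $P_i=\bar T^0{}_i$. The coefficient of $\delta y$ in \eqref{Theta1} has weight at most $D/2$, so it has the form
\begin{equation}
\pi_y=\pi'+\mathsf S\,y .
\end{equation}
Here $\pi'$ does not depend on $y$, and $\mathsf S$ is a constant matrix connecting only variables of weight $D/2$.

By \eqref{dTheta}, the antisymmetric part of $\mathsf S$ is given by $\Omega$ restricted to these variables. This restriction vanishes between two $Y$ directions, by our choice of Darboux coordinates. It vanishes between $P$ and $Y$, and between two $P$ directions, by $O(d)$ invariance. Thus $\mathsf S$ is symmetric, and subtracting the variation of $e\mathcal F_1$ with $\mathcal F_1=\pi'\cdot y+\frac12y\cdot\mathsf Sy$ removes every $\delta y$:
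\begin{equation}\label{Theta2}
\Theta-\delta(e\mathcal F_1)\simeq e\left(t^b{}_a\,\varepsilon^a{}_b+O\cdot\delta J+\beta^i\,\delta P_i\right).
\end{equation}
The last term is present only for $z>d+2$.

To find the linear parts of $t$ and $O$, evaluate \eqref{dTheta} on one variation of the data and one of the frame, and then on one variation of $Y$ and one of $J$. The polynomials $t,O,\beta$ vanish at $X=0$ for any constant frame. Using \eqref{Tbar} we obtain
\begin{equation}\label{tri}
t^b{}_a=\bar T^b{}_a+\dots,\qquad O=Y+\mathsf S'J+\dots,
\end{equation}
where $\mathsf S'$ is constant and the dots contain only $c$ and data of lower weight. These relations can be inverted by induction on the weight. For $z\leq d+2$ we set $T=t$ and $\mathcal F=\mathcal F_1$, which gives \eqref{canon}.

For $z\geq2$ the variation $\varepsilon^0{}_i$ has to preserve twistlessness. Equation \eqref{Theta2} then fixes the energy flux only up to local terms that give zero on all such variations, and we choose one representative once and for all. The choice does not affect the linear part in \eqref{tri}, because constant variations are twistless. It does not affect \eqref{W1} either, because diffeomorphisms preserve twistlessness.

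\subsection{The case $z>d+2$}

Here $P_i$ has weight $d+1<D/2$, while $\beta^i$ has weight $z-1$. We will absorb $\beta$ into the frame. Note first that $\beta$ has no linear part, since no vector datum of weight $z-1$ is left. None of the following steps therefore changes the linear parts in \eqref{tri}.

We have $t^0{}_i=P_i+f_i$, where $f_i$ has weight $d+1$ and so depends only on $c$ and $J$. We take $t^0{}_i$ as the new variable $P_i$. This adds $-\beta^i\delta f_i$ to the bracket in \eqref{Theta2}, which we absorb into $t$ and $O$. The variation $\delta f_i$ cannot contain $\varepsilon^j{}_0$, whose weight $z-1$ exceeds $d+1$. Hence $t^0{}_i$ is unchanged and now equals $P_i$.

Next define a boosted coframe $\hat e^a=\mathsf B^a{}_be^b$ and a new tensor $T$ by
\begin{equation}
\hat e^0=\tau,\qquad\hat e^i=e^i-\beta^i\tau,\qquad T=\mathsf B\left(t-\beta^iP_i\,\mathbf 1\right)\mathsf B^{-1}.
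\end{equation}
The determinant $e$ is unchanged and $T^0{}_i=P_i$. The variation of the new coframe is $\hat\varepsilon=\mathsf B\varepsilon\mathsf B^{-1}+\delta\mathsf B$, where the only non-zero entries of $\delta\mathsf B$ are $\delta\mathsf B^i{}_0=-\delta\beta^i$. Therefore
\begin{equation}
e\left(t^b{}_a\varepsilon^a{}_b+\beta^i\delta P_i\right)=e\,T^b{}_a\hat\varepsilon^a{}_b+\delta\!\left(e\,\beta^iP_i\right).
\end{equation}
This is \eqref{canon} in the hatted frame, with $\mathcal F=\mathcal F_1+\beta^iP_i$.

It remains to check that the change of variables can be inverted. A local polynomial of weight at most $z-1$ contains neither the derivative $e_0$ nor $c_{0i}{}^j$. Its other geometric ingredients are $e_i$, $c_{ij}{}^k$ and $c_{0i}{}^0$, and these are boost invariant because the frame is twistless. From the hatted data we can thus recover the old data of weight at most $z-1$ by \eqref{tri}, without knowing $e_0$. These give $\beta$, hence $e_0=\hat e_0-\beta^ie_i$, and then \eqref{tri} gives the remaining data. Every step is polynomial and preserves weights. The frame in the theorem is $\hat e^a$, and we drop the hat from now on.

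\subsection{Ward identities}

\subsubsection*{Local rotations}

Rotating $e^i$ and the data together by an $x$-dependent element of $O(d)$ leaves the bulk fields unchanged, because the projections of section \ref{sec:formal} commute with $O(d)$. Thus $\Theta$ is invariant under local rotations and vanishes on an infinitesimal one.

The quantities $\pi_y$, $t^0{}_i$ and $\beta^i$ multiply unconstrained variations. They are therefore uniquely determined and transform covariantly, so $\mathcal F$ is invariant. For arbitrary antisymmetric $\varepsilon^i{}_j(x)$, equation \eqref{canon} now gives $e\,T^j{}_i\varepsilon^i{}_j\simeq0$. Hence $T^i{}_j=T^j{}_i$ holds identically. Together with \eqref{tri}, this shows that the functions \eqref{raw} correspond bijectively to the boundary data of section \ref{sec:theorem}.

\subsubsection*{Diffeomorphisms}

Varying the frame and the data by $\mathcal L_\xi$ varies the bulk fields by $\mathcal L_\xi q$. For this variation $\varepsilon^a{}_b=e_b(\xi^a)-\xi^cc_{cb}{}^a$, and $\delta(e\mathcal F)$ is a divergence. Comparing \eqref{constraints} with \eqref{canon} for compactly supported $\xi$, we find
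\begin{equation}\label{Hmu}
e^{-1}e_a^\mu[\cH_\mu]_0=-e^{-1}\partial_\mu\!\left(e\,e_b^\mu T^b{}_a\right)-c_{ab}{}^cT^b{}_c+O\cdot e_a(J).
\end{equation}

\subsubsection*{Dilatations}

The quantity $e^{-1}[\cH]_0$ is a local polynomial of weight $D$. For $x$-independent solutions, Hamilton's equations read
\begin{equation}\label{Ham}
\delta\cH=\Omega(\delta,\partial_\rho).
\end{equation}
On the vacuum, $\partial_\rho$ is the mode $u_\varepsilon$ with $\varepsilon=\mathrm{diag}(z,1,\dots,1)$. By \eqref{Tbar}, the linear part of $e^{-1}[\cH]_0$ is then $z\bar T^0{}_0+\bar T^i{}_i$. We can therefore define $\cA$ by
\begin{equation}\label{H0}
e^{-1}[\cH]_0=z\,T^0{}_0+T^i{}_i-\cA .
\end{equation}
It contains only $c$ and the data of weight less than $D$, which are $J$, $O$ and $T^0{}_i$.

\subsection{Completion of the proof}

Part (c) has been shown. For (a), the twist condition was derived in section \ref{sec:AlLif}. By (F2) an AlLif solution has an expansion, and this determines its data. The constraints vanish, so their finite parts vanish, and \eqref{Hmu} and \eqref{H0} give the Ward identities.

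For (b), analytic boundary data give analytic functions \eqref{raw}. By (F1) the series converges to a solution of the evolution equations. On this solution $\cG$ and $\cH_\mu$ are independent of $r$, so they equal their finite parts. These vanish by section \ref{sec:reduce} and by \eqref{W1}. Then $\cH$ is also independent of $r$, and it vanishes by \eqref{W2}. Any other analytic solution with the same data has the same expansion, so (F3) gives uniqueness.\hfill$\square$

\section{Further Physical Properties}

\subsection{The trace identity}

The terms of $\cA$ that contain vevs and no derivatives can be found without running the recursion. Radial translations act on $x$-independent data; let $\dot\varepsilon$ and $\dot J$ be the resulting rates of change of the frame and the sources. In \eqref{Ham} we vary only the vevs and use \eqref{canon} and \eqref{H0}. This gives
\begin{equation}\label{dA}
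\frac{\partial\cA}{\partial O}=-\dot J,\qquad\frac{\partial\cA}{\partial T^0{}_i}=-\dot\varepsilon^i{}_0 .
\end{equation}

\subsubsection*{A momentum anomaly at $z=d+2$}

Perturb the vacuum by $dt\to dt+n_i(\rho)dx^i$ and $dx^i\to dx^i+s_i(\rho)dt$. Up to a total derivative, the quadratic part of \eqref{L} is
\begin{equation}
L_2=r^{-D}\left[\frac12\left(r^{z-1}\dot s_i-r^{1-z}\dot n_i\right)^2-\frac{z-1}{z}\left(r^{1-z}\dot n_i\right)^2\right].
\end{equation}
By \eqref{Tbar}, the conserved momenta of $s_i$ and $n_i$ are $\bar T^0{}_i$ and $\bar T^i{}_0$. On the mode with $\bar T^i{}_0=0$ we find
\begin{equation}
\dot s_i=\frac{z-2}{2(z-1)}\,r^{d+2-z}\,\bar T^0{}_i ,
\end{equation}
which agrees for $d=2$ with \cite{RS,AR}. For $z\geq d+2$ the shift $s_i$ diverges, and this is the difficulty noted in \cite{Ross}. Its contribution $r^{z-1}s_i$ to $U$ still decays.

At $z=d+2$ the shift is linear in $\rho$. A radial translation then produces a non-zero $M$, and restoring $M=0$ boosts the frame at the rate $\dot\varepsilon^i{}_0=\frac{d}{2(d+1)}T^0{}_i$. By \eqref{dA},
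\begin{equation}
z\,T^0{}_0+T^i{}_i=-\frac{d}{4(d+1)}\,T^0{}_i\,T^0{}_i+\dots\qquad(z=d+2),
\end{equation}
where the omitted terms are at most linear in the momentum density. With the normalization \eqref{action}, the coefficient is the same in every model. This anomaly is present even on a flat boundary without sources.

\subsubsection*{The massive vector model}

For $n=0$ we have $\Delta=\lambda(\lambda-D)-2(z-1)(z-d)$, with the known real roots
\begin{equation}
\lambda_\pm=\tfrac12\left(D\pm\sqrt{D^2+8(z-1)(z-d)}\right).
\end{equation}
There is one pair $(J,O)$ if $z<d$, and one scalar $Q$ otherwise. The radicand is not the square of a polynomial in $z$. Hence $1,z,\lambda_-$ are linearly independent over $\mathbb Q$ for all but countably many $z$, which we now assume.

A monomial of weight $D$ then contains equally many factors $J$ and $O$. So it is either $JO$ or contains neither. In the second case it is built from ingredients of weights $1$, $z$, $2-z$ and $d+1$. Matching the coefficient of $1$ in $D=d+z$ excludes $T^0{}_i$. Matching the coefficient of $z$ requires an odd number of the ingredients $e_0$, $c_{0i}{}^j$, $c_{ij}{}^0$.

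Such a monomial is odd under the symmetry $(\tau,A,\chi)\to-(\tau,A,\chi)$, while $\cH$, $T^0{}_0$ and $T^i{}_i$ are even. These monomials therefore do not contribute. With $\dot J=-\lambda_-J$, equation \eqref{dA} gives on any boundary geometry
\begin{equation}
\cA=\lambda_-JO\quad(z<d),\qquad\cA=0\quad(z>d).
\end{equation}

\subsection{The Newton potential}

The TNC geometry of \cite{CHOR} includes a boundary gauge field. After combining it with the boundary axion, its spatial components amount to the choice of $e_0$. Its remaining boost invariant component is the Newton potential. In \cite{HKO} this scalar is assigned the weight $2z-2$ and is listed among the sources of EPD models with $1<z\leq2$, whereas \cite{CP} find no independent source for the vector field.

Within the AlLif class defined here, section \ref{sec:formal} decides the question. For $1<z\leq2$ we have $0<2z-2<D$. A free scalar function at order $r^{2z-2}$ therefore exists if and only if
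\begin{equation}\label{Newton}
\Delta(2z-2)=0 .
\end{equation}
Otherwise every scalar coefficient at this order is a local polynomial in the geometry and in data of lower weight.

In the massive vector model $\Delta(2z-2)=-4(z-1)$, so \eqref{Newton} never holds. With one scalar, expanding \eqref{Delta} turns it into
\begin{equation}
\mu=2(z-1)(z-d-2)+\frac d2\left[z^2\zeta^2-z(3z-d-2)\,\zeta\omega-(D-1)\,\omega^2\right].
\end{equation}
This fixes $V''(0)$, which \eqref{vac} leaves free. Thus the frame $(\tau,e_0,e_i)$ is a feature of every model, while an independent Newton potential requires one tuning of the couplings.

\subsection{The upliftable $z=2$ model}

The model of \cite{CHOR} has $d=z=2$ and canonical scalars $(\sqrt3\,\Phi,\phi)$. After a constant shift of $\phi$, its couplings are
\begin{equation}
Z=e^{3\Phi},\qquad W=4e^{2\phi},\qquad V=2e^{2\phi-3\Phi}-12e^{-\Phi}.
\end{equation}
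Hence $\zeta=(\sqrt3,0)$, $\omega=(0,2)$, $\mu_{11}=8$, $\mu_{12}=-4\sqrt3$ and $\mu_{22}=0$, and
\begin{equation}
\Delta(\lambda)=\lambda(\lambda-4)\,(\lambda-2)^2\,(\lambda+2)(\lambda-6).
\end{equation}
This reproduces the structure found in \cite{CHOR} without using the uplift. The roots $0,4$ belong to the marginal dilaton. The double root shows that \eqref{Newton} holds. The root $6$ is the free function that was found there to have no source. We see that such functions are general: every irrelevant scalar source that is switched off leaves one scalar $Q$ in the expansion.

The expansions of \cite{CHOR} also allow a dilaton source and a non-zero twist. Both are marginal, so they lie outside our fall-off conditions. They are nevertheless covered by (F1), applied in five dimensions with all $z_a=1$. In the notation of \cite{CHOR}, take the scalar unknowns to be $\hat\phi-\hat\phi_{(0)}$ and $e^{\hat\phi_{(0)}}(\hat\chi-\hat\chi_{(0)})$, and include $E_a\hat\phi_{(0)}$ and $e^{\hat\phi_{(0)}}E_a\hat\chi_{(0)}$ among the $C$. The evolution equations then have the form \eqref{evol}. For analytic data the 5-dimensional series therefore converges, and wherever $\hat h_{(2)uu}>0$ it reduces to an actual 4-dimensional solution near the boundary.

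\section{Discussion and Outlook}

{\bf Scope of the theorem}: The solutions exist near the boundary, and regularity in the interior is a separate problem. Existence and uniqueness are proved for analytic data. For smooth solutions we have proved the asymptotic expansion and the Ward identities. The polynomial $\cA$ is determined by a finite recursion in every model, but we have evaluated it only in the cases of section 5.

{\bf Counterterms}: The subtractions that define $T^b{}_a$ are local in the asymptotic data and may contain vevs. This suffices to identify the canonical variables. We have not rewritten the subtractions as functionals of the induced fields on a cut-off surface, as is done in \cite{Ross,CP}.

{\bf Open directions}: Power-law fall-off switches off marginal scalar sources and, at $z=2$, the twist. These deformations can run logarithmically \cite{CHK} or make the exponents depend on position, and a series of the form \eqref{series} cannot describe either effect. Extending the theorem to them, and to vacua with a running dilaton or hyperscaling violation, remains open. Another natural step is to use the present dictionary to extend the black brane analysis of \cite{HOS} to general EPD models.

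\appendix

\section{Scalar Perturbations}

For $\gamma=-e^{2f_0}dt^2+e^{2f_1}d\vec x^2$ and $A=\alpha e^{f_0}dt$, with all fields depending only on $\rho$, the Lagrangian is
\begin{equation}
L=e^{f_0+df_1}\Big[2d\dot f_0\dot f_1+d(d-1)\dot f_1^2+\tfrac12Z(\dot\alpha+\alpha\dot f_0)^2+\tfrac12W(\alpha^2-\dot\chi^2)-\tfrac12G_{IJ}\dot\phi^I\dot\phi^J-V\Big].
\end{equation}
Put $\Pi=Z(\dot\alpha+\alpha\dot f_0)$. We drop terms quadratic in $\dot\chi,\dot\phi$, which do not affect the linearization. The equations for $\alpha$ and $\phi$ are
\begin{gather}
\dot\alpha=\Pi/Z-\alpha\dot f_0,\qquad\dot\Pi=W\alpha-d\dot f_1\Pi,\label{A1}\\
G_{IJ}\big(\ddot\phi^J+(\dot f_0+d\dot f_1)\dot\phi^J\big)=\partial_I\left(V+\tfrac12\Pi^2/Z-\tfrac12W\alpha^2\right),\label{A2}
\end{gather}
with $\partial_I$ taken at fixed $\alpha$ and $\Pi$. Each of the following quantities is conserved after multiplication by $e^{f_0+df_1}$:
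\begin{equation}\label{A3}
W\dot\chi,\qquad2\dot f_1-2\dot f_0+\alpha\Pi,\qquad2d\dot f_0\dot f_1+d(d-1)\dot f_1^2+\tfrac12\Pi^2/Z-\tfrac12W\alpha^2+V .
\end{equation}
They correspond to shifts of $\chi$, to shifts of $f_0$ at fixed $f_0+df_1$, and to radial translations. They must vanish on the vacuum, where $\dot f_0=z$ and $\dot f_1=1$. Together with \eqref{A1} and \eqref{A2}, this gives the value of $\alpha_0$ and the conditions \eqref{vac}.

The last two quantities in \eqref{A3} have Jacobian $-4dD\neq0$ with respect to $(\dot f_0,\dot f_1)$. So the three quantities can replace $\dot\chi,\dot f_0,\dot f_1$ as variables, and they contribute three exponents $D$. The variables $\chi,f_0,f_1$ do not appear undifferentiated in the equations, and they contribute three exponents $0$.

The remaining exponents are found by setting \eqref{A3} to zero. With $u_1=\delta\log\alpha$ and $u_2=\delta\log\Pi$, this gives
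\begin{equation}
\delta\dot f_1=-\frac{z-1}{d}\,u_2,\qquad\delta\dot f_0=\delta\dot f_1+(z-1)(u_1+u_2).
\end{equation}
The linearized equations \eqref{A1} and \eqref{A2} become
\begin{align}
\dot u_1&=-(2z-1)u_1+\tfrac{D-1}{d}\,u_2-z\,\zeta\cdot\phi,\\
\dot u_2&=d\,u_1+(z-1-d)u_2+d\,\omega\cdot\phi,\\
\ddot\phi+D\dot\phi&=\mu\phi-2(z-1)\left(d\,\omega\,u_1+z\,\zeta\,u_2\right).
\end{align}
Replacing $\partial_\rho$ by $-\lambda$ yields \eqref{Delta}.

\section{Convergence}

We prove (F1) near the boundary point $x=0$. Choose $N\geq1$ so large that $2\|\cI_1\|/N+4\|\cI_0\|/N^2\leq\frac12$. Let $U_N$ be the finite part of the formal solution with $\re\lambda\leq N$. Choose $\sigma\geq1$ such that each of its terms obeys $j\leq\sigma\re\lambda$.

For $r_0,s_0>0$, real $w\geq0$ and integer $k\geq0$, define
\begin{equation}
m(w,k)=\max\left\{r^ws^k:\ r,s\geq0,\ \frac r{r_0}+\frac s{s_0}\leq1\right\}=r_0^ws_0^k\,\frac{w^wk^k}{(w+k)^{w+k}} .
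\end{equation}
The first expression shows that $m(w+w',k+k')\leq m(w,k)\,m(w',k')$. The second, with $(1+1/w)^w<3$, shows that
\begin{equation}\label{mder}
k\,m(w+1,k-1)\leq3(w+1)\,\frac{r_0}{s_0}\,m(w,k).
\end{equation}
Let $\mathfrak A$ be the space of series
\begin{equation}
f=\sum f_{\lambda j\mathbf k}\,r^\lambda(\log r)^jx^{\mathbf k},\qquad\|f\|=\sum|f_{\lambda j\mathbf k}|\,(2\sigma)^j\,m(\re\lambda,|\mathbf k|)<\infty,
\end{equation}
where $\lambda\in\Gamma\cup\{0\}$, $j\leq\sigma\re\lambda$, and $\mathbf k$ is a multi-index. This is a Banach algebra. The series containing only terms with $\re\lambda>N$ form a closed ideal $\mathfrak A_N$.

We fix $s_0$ so small that the frame, the coefficients of $U_N$, and the finitely many derivatives of these that occur in \eqref{evol} have finite norm. The arguments of $\cN$ evaluated on $U_N$ then tend to zero in norm as $r_0\to0$.

On terms with exponent $\lambda$ we have $\theta=\lambda+\partial/\partial\log r$. The second operator has norm at most $\re\lambda/2$, because $j\leq\sigma\re\lambda$. Hence $\|\theta\|\leq3|\lambda|/2$ and $\|\theta^{-1}\|\leq2/|\lambda|$ on these terms. For $\re\lambda>N$, a Neumann series then gives
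\begin{equation}\label{Iinv}
\|\cI(\theta)^{-1}\|\leq8/|\lambda|^2 .
\end{equation}
By \eqref{mder}, the operator $E_a=(r^{z_a-1}e_a^\mu)\,r\partial_\mu$ maps terms with exponent $\lambda$ to terms with exponent $\lambda+z_a$, with norm at most a constant times $r_0(1+\re\lambda)$. Consequently, on $\mathfrak A_N$ and for $r_0\leq1$:
\begin{itemize}
\item $\cI^{-1}$, $\theta\cI^{-1}$ and $\theta^2\cI^{-1}$ are bounded uniformly in $r_0$;
\item $E_a\cI^{-1}$ and $E_aE_b\cI^{-1}$ have norm $O(r_0)$.
\end{itemize}

With $U=U_N+\cI^{-1}f$, equation \eqref{evol} becomes
\begin{equation}
f=\Psi(f)\equiv\cN[U_N+\cI^{-1}f]-\cI U_N .
\end{equation}
Since $\cN$ is a convergent power series, $\Psi$ is defined on a small ball $\|f\|\leq\eta$ in $\mathfrak A_N$. It takes values in $\mathfrak A_N$, because $U_N$ solves the equation through order $N$ and $\mathfrak A_N$ is an ideal. Moreover $\|\Psi(0)\|\to0$ as $r_0\to0$.

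The derivatives of $\cN$ with respect to $U$ and $\theta U$ vanish at the origin. Its derivatives with respect to $E_aU$ and $E_aE_bU$ are bounded, and they multiply operators of norm $O(r_0)$. The Lipschitz constant of $\Psi$ is therefore $O(\eta)+o(1)$ as $r_0\to0$. Choosing first $\eta$ and then $r_0$ small makes $\Psi$ a contraction of the ball. By \eqref{Iinv} the recursion has no freedom beyond order $N$, so the fixed point is the given formal solution. Thus $U,\theta U,\theta^2U\in\mathfrak A$.

Finally, let $\log r<-1$, put $\tilde r=r|\log r|^\sigma$, and let $x$ be complex with $|x|=\max|x^\mu|$. If $\tilde r/r_0+|x|/s_0\leq1$, then
\begin{equation}
|r^\lambda(\log r)^jx^{\mathbf k}|\leq\tilde r^{\re\lambda}|x|^{|\mathbf k|}\leq m(\re\lambda,|\mathbf k|).
\end{equation}
In this region the series converge absolutely and uniformly, and evaluation is a continuous homomorphism on $\mathfrak A$. The sum is therefore holomorphic in $x$ and solves \eqref{evol}. For $|x|\leq s_0/2$ the terms with $\re\lambda\geq w$ add up to $O(\tilde r^w)$. So the sum has the AlLif fall-off and is asymptotic to the series.\hfill$\square$

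\section{Completeness and Uniqueness}

\subsection{Existence of the expansion}

We prove (F2). Estimates are understood to hold for a function, for its $\theta$-derivative, and for all their $x$-derivatives. Let $\eta>0$ be smaller than $\epsilon$ and than all real parts in $\Gamma$. Suppose that $U=U'+O(r^w)$ with $w\geq\eta$, where $U'$ is a finite sum of the form \eqref{series}. This holds initially with $U'=0$ and $w=\eta$.

The derivatives of $\cN$ with respect to $U,\theta U$ are $O(r^\eta)$, and each $E_a$ carries at least one power of $r$. Hence $\cN[U]-\cN[U']$ and its $x$-derivatives are $O(r^{w+\eta})$. Choose $w'\in(w+\eta/2,w+\eta)$ different from the real parts of the exponents in table \ref{tab}. By Taylor's theorem, $\cN[U]$ is a finite sum of the form \eqref{series} plus a remainder which, with its $x$-derivatives, is $O(r^{w'})$.

We now solve \eqref{evol} as a linear ODE with this source. The finite sum has a particular solution of the same form. For the remainder, pass to the first order system for $(U,\theta U)$ and use variation of constants. Integrate the spectral components with $\re\lambda<w'$ from $r=0$, and those with $\re\lambda>w'$ from a fixed small radius. This gives a particular solution that is $O(r^{w'})$.

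What is left of $U$ is an element of $\cS$ depending smoothly on $x$. Its components with $\re\lambda\leq0$ vanish, because $U=O(r^\epsilon)$. The hypothesis therefore holds with $w'$ in place of $w$. Iterating gives an expansion to all orders, and it solves \eqref{evol} formally.\hfill$\square$

For an analytic solution the same argument applies on a complex polydisc, with Cauchy estimates controlling the $x$-derivatives. If we shrink the polydisc by summable amounts at the successive steps, the expansion holds to all orders on one fixed smaller polydisc.

\subsection{Uniqueness}

We prove (F3). Let $u$ be the difference of the two solutions, and put $\psi=(u,\theta u,r\partial_\mu u)$. On a fixed polydisc, $\psi$ is holomorphic in $x$ and vanishes faster than any power of $r$. Subtracting the two equations \eqref{evol} gives, for $r<r_1$,
\begin{equation}\label{ineq}
|\theta\psi|\leq C_1\left(|\psi|+r\max_\mu|\partial_\mu\psi|\right).
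\end{equation}

Let $\ell(x)$ be the distance to the boundary of the polydisc in the maximum norm, and let $\ell_r=\ell(x)-\Lambda r$. We take $\Lambda$ large enough that $\ell_r>0$ implies $r<r_1$. For any $N\geq1$ the number
\begin{equation}
\mathfrak m=\sup_{r>0,\ \ell_r>0}\ r^{-N}\,\ell_r\,|\psi(r,x)|
\end{equation}
is finite. Cauchy's estimate on a disc of radius $\ell_r/2$ gives $|\partial_\mu\psi|\leq4\mathfrak m\,r^N/\ell_r^2$. Integrating \eqref{ineq} from $r=0$, we obtain
\begin{equation}
|\psi(r,x)|\leq C_1\mathfrak m\int_0^r\left(\frac{s^{N-1}}{\ell_s}+\frac{4s^N}{\ell_s^2}\right)ds\leq C_1\mathfrak m\left(\frac1N+\frac4\Lambda\right)\frac{r^N}{\ell_r}.
\end{equation}
For $N$ and $\Lambda$ large this says $\mathfrak m\leq\mathfrak m/2$. Hence $u=0$ near the boundary point.\hfill$\square$

\end{document}
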